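\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\cit}[1]{$^{(\ref{#1})}$}
\newcommand{\C}{\mathcal{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{On the Frame Dependence of Relative Frequency Ensembles\\ in Quantum Mechanics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Quantum probabilities for spacelike separated measurements do not depend on their time order, and it has been argued that the relative frequency interpretation is therefore consistent with a change of Lorentz frame. We determine exactly when this is so. An ensemble in the sense of von Mises, or collective, is a record whose frequencies cannot be altered by selecting events on the basis of earlier ones. For selections given by total algorithms, we prove that two computable time orders have the same collectives if and only if each event changes order with a bounded number of others. For partial algorithms they have the same collectives if and only if only finitely many pairs change order. In every other case each order has collectives that the other rejects. Thus the Alice-first and Bob-first frames of an EPRB experiment agree on the first kind of collective and disagree on the second. If the observers recede from each other, no record is a collective of either kind in all inertial frames. For fair coins, our results characterise the computable permutations that preserve Church and Mises--Wald--Church stochasticity, which sharpens a classical example of Loveland.
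\end{abstract}

\subsection*{Motivation}

Let Alice and Bob measure the two halves of an entangled pair at spacelike separation. In one frame Alice's measurement collapses Bob's state, and in another the roles are reversed. The two accounts give the same joint probabilities$^{(\ref{Peres},\ref{Myrvold})}$. Marlow\cit{Marlow} considered what this means when probabilities are read as relative frequencies in the sense of von Mises\cit{Mises}. He argued that, with pre- and post-selected ensembles, this reading survives a change of time order, and he concluded that special relativity and quantum theory are probabilistically compatible. He also stressed that a frequency is defined only once the ensemble is specified, including the `prior-frequency' with which each measurement is chosen.

That argument compares the numbers which two frames predict. For von Mises, however, a probability belongs to an individual infinite sequence, called a collective, whose frequencies are unchanged when terms are selected using the \emph{earlier} terms. Which terms are earlier depends on the frame. Compatibility therefore requires also that the frames agree on which records are collectives.

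We give necessary and sufficient conditions for this agreement, for both standard forms of von Mises' definition. They hold for any number of observers, for curved foliations as well as inertial frames, and for any computable prior-frequencies bounded away from $0$ and $1$. There are three regimes:

\begin{enumerate}
\item \emph{Finitely many exchanges.} If only finitely many pairs of events change order, the frames agree under both definitions.
\item \emph{Bounded lag.} If infinitely many pairs change order, but each event belongs to a bounded number of them, the frames agree when selections must always halt. They disagree when selections need only halt on the actual record.
\item \emph{Unbounded lag.} Otherwise the frames disagree under both definitions.
\end{enumerate}

The positive half of the second case is a rigorous and more general form of Marlow's claim. The negative results show that it cannot be extended further.

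\subsection*{Collectives and Time Orders}

Consider a countably infinite set of measurement events, named by integers. Each event $e$ receives a \emph{label} $\omega_e$ from a fixed finite set. A label determines a \emph{setting}, $0$ or $1$, and an \emph{outcome}, $+$ or $-$, and it may carry further information. The theory supplies a probability measure $\mu$ on labellings. A labelling of finitely many events is \emph{possible} if it has positive probability. A \emph{record} is a labelling of all events whose finite parts are all possible.

In the following hypotheses, `conditional' means conditional on any possible labelling of finitely many events other than $e$.

\begin{enumerate}
\item[(H1)] The probabilities of finite labellings are uniformly computable. There is a rational $\kappa>0$ such that the conditional probability of any label at any event $e$ is either $0$ or at least $\kappa$.
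\item[(H2)] The conditional probability of setting $1$ at $e$ is a number $q_e\in(0,1)$ that does not depend on the condition. This is the prior-frequency.
\item[(H3)] The conditional probability of outcome $+$ at $e$ is never $0$ or $1$.
\end{enumerate}

By (H1), the probabilities in (H2) and (H3) lie in $[\kappa,1-\kappa]$. Also, a possible labelling of $m$ events has probability at least $\kappa^m$, so possibility is decidable. Tosses of a fair coin satisfy the hypotheses, with the toss serving as both setting and outcome.

A \emph{time order} $\prec$ is an enumeration $e_1,e_2,\dots$ of the events. It is \emph{computable} if $n\mapsto e_n$ is. A frame or a foliation defines a time order whenever finitely many events lie on or before each of its surfaces, with ties broken by a fixed convention. We write $\omega_n$ for $\omega_{e_n}$ and put
\[
p_n(a)=\mu(\omega_n=a\mid\omega_1,\dots,\omega_{n-1}).
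\]

A \emph{rule}, or place selection, is an algorithm. Its input is a \emph{history}: the events so far in order, their labels, and the name of the next event. It \emph{selects} the next event if it halts with output $1$. It is \emph{total} if it halts on every input. It \emph{applies} to a record if it halts on each history that occurs along that record. Let $S_m$ be the set of positions $n\le m$ that it selects. The record \emph{passes} the rule if only finitely many positions are selected, or if for every label $a$
\begin{equation}\label{pass}
\sum_{n\in S_m}\bigl(\one[\omega_n=a]-p_n(a)\bigr)=o(|S_m|).
\end{equation}
We define two classes of collectives:
\begin{itemize}
\item $\C(\prec)$ consists of the records that pass every total rule.
\item $\W(\prec)$ consists of the records that pass every rule that applies to them.
\end{itemize}
Thus $\W(\prec)\subseteq\C(\prec)$. For a fair coin and a computable order, these are the Church stochastic and the Mises--Wald--Church stochastic sequences$^{(\ref{Church},\ref{DH})}$. Condition (\ref{pass}) is Dawid's extension to history-dependent probabilities\cit{Dawid}. By (H3), a record fails any rule that selects infinitely many events among which the fraction of $+$ outcomes has upper limit $1$ or lower limit $0$.

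Given two time orders, the \emph{lag} $\Delta(e)$ is the number of events that precede $e$ in one order and follow it in the other. It is finite for each $e$.

\begin{theorem}\label{main}
Assume (H1)--(H3), and let $\prec$ and $\prec'$ be computable time orders.
\begin{enumerate}
\item[(a)] If $\Delta$ is bounded, then $\C(\prec)=\C(\prec')$.
\item[(b)] If $\Delta$ is unbounded, then some record in $\W(\prec)$ is not in $\C(\prec')$.
\item[(c)] If $\Delta(e)=0$ for all but finitely many $e$, then $\W(\prec)=\W(\prec')$.
\item[(d)] If $\Delta(e)>0$ for infinitely many $e$, then there are a record in $\W(\prec)$ and a rule which, in the order $\prec'$, applies to that record and selects infinitely many events, all with outcome $+$. In particular the record is not in $\W(\prec')$.
\end{enumerate}
\end{theorem}

The lag is symmetric in the two orders. So for either kind of collective, the classes of two orders are equal or else neither contains the other.

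\subsection*{An EPRB Experiment}

Repeat the Einstein--Podolsky--Rosen--Bohm experiment on independent singlets. Call the measurements of the $n$th trial $A_n$ and $B_n$. Each observer independently measures $S_z$ with computable probability $q\in(0,1)$, and $S_x$ otherwise. The projectors $P$ and $Q$ of the two observers act on different factors, so
\[
\|(1\otimes Q)(P\otimes1)\psi\|^2=\|(P\otimes1)(1\otimes Q)\psi\|^2 .
\]
Hence a single measure $\mu$ serves all frames, and $p_n$ is the prediction obtained by collapsing the state in the given frame.

If the partner's label is not given, each label has half the probability of its setting. If it is given, this remains true for the other axis, while on the same axis the opposite outcome takes the whole probability of that setting. So (H1)--(H3) hold for any positive rational $\kappa\le\frac12\min(q,1-q)$. More generally, they hold for independent repetitions of any finite multipartite Bell experiment with computable probabilities and independent random settings, provided that no outcome is determined by the labels at the other stations. Here (H2) follows from the no-signalling theorem.

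Take the speed of light to be $1$. Put the detectors at rest at $x=-\ell/2$ and $x=\ell/2$, with the $n$th trial at time $n\tau$. A frame whose velocity has $x$-component $v$ orders events by $t-vx$. With ties going to Alice, $B_m$ precedes $A_n$ exactly when $m-n<v\ell/\tau$. Every such order is computable. Between two frames the lag is at most $2\ell/\tau+1$, and if it is not identically zero then it is nonzero infinitely often. Theorem \ref{main} therefore gives the following.

\begin{corollary}\label{static}
With detectors at rest, all inertial frames have the same class $\C$. Any two inertial frames that order the events differently have incomparable classes $\W$.
\end{corollary}

When $\ell<\tau$ there are just two orders, Alice first in every trial and Bob first in every trial. These are the two orders that Marlow compares.

\subsection*{On the Agreement Between Frames at Bounded Lag}

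We first prove (c). Beyond some position $n_0$, the two orders list the same event with the same set of predecessors, so they make the same predictions. A rule for one order becomes a rule for the other if we skip the first $n_0$ events and rearrange each later history. This changes finitely many terms of (\ref{pass}), which proves (c).

For (a) we need to allow weights in (\ref{pass}).

\begin{lemma}\label{weights}
Let $\prec$ be computable, let $\omega\in\C(\prec)$, and let a total rule select infinitely many positions. Let $g_n$ be uniformly computable functions of possible sequences $(\omega_1,\dots,\omega_n)$, with $|g_n|\le1$. Then
\[
\sum_{n\in S_m}\bigl(g_n-\E[g_n\mid\omega_1,\dots,\omega_{n-1}]\bigr)=o(|S_m|).
\]
\end{lemma}

\begin{proof}
The summand is $\sum_a g_n(\omega_1,\dots,\omega_{n-1},a)\,(\one[\omega_n=a]-p_n(a))$, where we set $g_n=0$ on impossible sequences. Fix $a$ and a rational $\varepsilon>0$. Compute a multiple of $\varepsilon$ within $\varepsilon$ of the coefficient $g_n(\omega_1,\dots,\omega_{n-1},a)$. This rounded value depends only on the history and has finitely many possible values. The selected positions with a given rounded value are themselves selected by a total rule, so by (\ref{pass}) they contribute $o(|S_m|)$. The rounding error is at most $\varepsilon|S_m|$, and $\varepsilon$ is arbitrary.
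\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
Suppose that $\Delta\le k$, so that the two positions of any event differ by at most $k$. Let $\omega\in\C(\prec)$. Fix a label $a$ and a total rule $R'$ that selects infinitely many events of $\omega$ in the order $\prec'$.

Index events by their positions in $\prec$, and let $\F_n$ be the $\sigma$-algebra generated by $\omega_1,\dots,\omega_n$. Let $s_n$ be $1$ if $R'$ selects $e_n$ and $0$ otherwise. Put
\[
d_n=s_n\bigl(\one[\omega_n=a]-p'_{e_n}(a)\bigr),
\]
where $p'_{e_n}$ is the prediction for $e_n$ in the order $\prec'$. We ignore the finitely many $n\le2k+1$.

The $\prec'$-past of $e_n$ contains every $e_j$ with $j<n-2k$ and no $e_j$ with $j>n+2k$. Hence $s_n$ and $d_n$ are $\F_{n+2k}$-measurable, and
\[
\E[d_n\mid\F_{n-2k-1}]=0 .
\]
By (H1), the number $u_n=\E[s_n\mid\F_{n-2k-1}]$ is either $0$ or at least $\kappa^{4k+1}$. Call $n$ a \emph{candidate} if $u_n>0$. Since $R'$ is total, this can be decided from $\omega_1,\dots,\omega_{n-2k-1}$. On a record, $s_n=d_n=0$ unless $n$ is a candidate. In particular the number $K_m$ of candidates up to $m$ tends to infinity.

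For $h_n=s_n$ and for $h_n=d_n$, write
\[
h_n-\E[h_n\mid\F_{n-2k-1}]
=\sum_{j=-2k}^{2k}\bigl(\E[h_n\mid\F_{n+j}]-\E[h_n\mid\F_{n+j-1}]\bigr).
\]
For each fixed $j$, a total rule in the order $\prec$ selects the positions $n+j$ with $n$ a candidate. Apply Lemma \ref{weights} to this rule with $g_{n+j}=\E[h_n\mid\F_{n+j}]$, and add over $j$. We obtain
\[
\sum_{n\le m}d_n=o(K_m),\qquad
\sum_{n\le m}s_n\ge\kappa^{4k+1}K_m-o(K_m).
\]
Thus $\sum_{n\le m}d_n=o(\sum_{n\le m}s_n)$. The first $m$ events of the two orders differ in at most $2k$ events, so $\omega$ passes $R'$ in the order $\prec'$. This gives $\C(\prec)\subseteq\C(\prec')$, and the reverse inclusion follows by symmetry.
\end{proof}

\subsection*{Almost Honest Records}

To separate two frames we generate a record at random in the order $\prec$. The label $\omega_n$ is drawn from a distribution $\nu_n$ that may depend on the history in any way, computable or not. We use three kinds of draw:
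\begin{itemize}
\item An \emph{honest} draw has $\nu_n=p_n$.
\item A \emph{forced} draw has $\nu_n$ equal to $p_n$ conditioned on a set of labels of positive probability.
\item A draw at $e$ \emph{tilted by} $\theta$, where $|\theta|<\kappa$, multiplies $p_n(a)$ by $(q_e+\theta)/q_e$ if $a$ has setting $1$, and by $(1-q_e-\theta)/(1-q_e)$ otherwise.
\end{itemize}
By (H2), a tilted draw is a probability distribution, it gives setting $1$ with probability $q_e+\theta$, and it has $|\nu_n(a)-p_n(a)|\le|\theta|$. Only possible labels are ever drawn, so the result is a record. The use of vanishing biases to hide information from place selections is due to van Lambalgen\cit{Lambalgen} and Shen\cit{Shen}.

\begin{lemma}\label{honest}
Suppose that the tilts tend to zero. Suppose also that, almost surely, each rule that applies to the record and selects infinitely many events has $o(N)$ forced events among its first $N$ selections. Then the record is almost surely in $\W(\prec)$.
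\end{lemma}

\begin{proof}
Fix a rule and a label $a$. Let $\chi_n$ indicate that the rule selects $e_n$, and put $N_n=\chi_1+\dots+\chi_n$. Both are determined before $\omega_n$ is drawn. The partial sums of
\[
\sum_n\frac{\chi_n\bigl(\one[\omega_n=a]-\nu_n(a)\bigr)}{\max(N_n,1)}
\]
form a martingale with second moment at most $\sum_N N^{-2}$, so they converge almost surely. If $N_n\to\infty$, Kronecker's lemma gives (\ref{pass}) with $\nu_n$ in place of $p_n$. The hypotheses give $\sum_{n\in S_m}|\nu_n(a)-p_n(a)|=o(|S_m|)$. Finally, there are only countably many rules.
\end{proof}

With all draws honest, this shows that $\W(\prec)$ has probability one.

Tilts can carry messages. For $t\ge1$ put
\[
\theta_t=\frac{\kappa}{t+1},\qquad L_t=\lceil 2t/\theta_t^2\rceil .
\]
To \emph{write} a bit on a set $D$ of $L_t$ events, tilt each of them by $+\theta_t$ if the bit is $1$ and by $-\theta_t$ if it is $0$. The bit must be determined before any of these events is drawn. To \emph{read} $D$, compute a rational number within $\theta_t/2$ of the mean of $q_e$ over $D$, and return $1$ if the fraction of settings $1$ in $D$ exceeds it. Reading is a total computation that uses only the labels in $D$.

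Given the history at the time the bit is fixed, the settings in $D$ are independent. By Hoeffding's inequality\cit{Hoeffding}, the chance of misreading is at most
\[
\exp(-L_t\theta_t^2/2)\le e^{-t}.
\]
So if stage $t$ of a construction writes at most $t$ bits, then almost surely only finitely many bits are ever misread.

We also use L\'evy's form of the Borel--Cantelli lemma\cit{Williams}: if events $G_t$ are adapted to a filtration $\mathcal G_t$, then infinitely many of them occur almost surely on the set where $\sum_t\Pr(G_t\mid\mathcal G_{t-1})=\infty$. From now on $R_1,R_2,\dots$ is an effective list of all rules, run in the order $\prec$.

\subsection*{On the Conflict Between Place Selection and Unbounded Lag}

We now prove Theorem \ref{main}(b). Write $\Delta=\Delta_++\Delta_-$, where
\[
\Delta_+(e)=\#\{f:e\prec f,\ f\prec'e\},\qquad
\Delta_-(e)=\#\{f:f\prec e,\ e\prec'f\}.
\]
At least one of these is unbounded. Suppose that $\Delta_\pm$ is unbounded, and fix a finite set $X$ and a number $L$. A search then finds $c\notin X$ with $\Delta_\pm(c)\ge L+|X|$, and hence a set $D$ of $L$ events outside $X$ that are counted by $\Delta_\pm(c)$. We call $D$ a \emph{block} and $c$ its \emph{marker}. By taking $X$ to contain long initial segments of both orders, we can compute a sequence of blocks and markers, with any prescribed computable sizes, in which each pair follows all the earlier pairs in both orders.

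\paragraph{Case 1: $\Delta_+$ is unbounded.}
Choose markers $c_t$ and blocks $D_t$ of size $L_t$. Then $c_t$ precedes $D_t$ in $\prec$ and follows it in $\prec'$. Write on $D_t$ the bit that is $1$ exactly when $c_t$ has outcome $+$. Draw all other events honestly, including the markers. By Lemma \ref{honest} the record is almost surely in $\W(\prec)$.

In the order $\prec'$, a total rule selects $c_t$ exactly when $D_t$ reads $1$. Almost surely, infinitely many markers have outcome $+$ and only finitely many blocks are misread. The rule then selects infinitely many events, all but finitely many with outcome $+$. So the record is not in $\C(\prec')$.

\paragraph{Case 2: $\Delta_-$ is unbounded.}
Now a marker follows its block in $\prec$ and precedes it in $\prec'$. We shall bias some blocks heavily without any rule in the order $\prec$ being able to profit. In the order $\prec'$, a marker will occasionally announce such a block in advance.

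For each $t\ge2$ put $M=2t^3$ and $r=\sum_{m=0}^tM^{t-m}$. An \emph{attempt of level $t$} consists of $r$ successive blocks of a common size $L$, with their markers. We take $L$ to be positive and at least $t$ times the number of events in all blocks of earlier attempts. The blocks are grouped into successive \emph{phases} $m=0,\dots,t$, and phase $m$ has $M^{t-m}$ blocks. We schedule $\lceil\kappa^{-r}\rceil$ attempts of each level in turn. The schedule is computable and does not depend on the record.

At the start of an attempt, declare $R_1,\dots,R_t$ \emph{closed}. Then proceed as follows.
\begin{itemize}
\item Draw an event of a block honestly if some closed rule selects it. Otherwise force its outcome to be $+$.
\item At the end of phase $m$, \emph{open} each closed rule that has selected at least $M^{t-m}L/t^2$ events from the blocks of that phase. It stays open for the rest of the attempt.
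\end{itemize}
All events outside the blocks, including the markers, are drawn honestly.

\emph{The record is almost surely in $\W(\prec)$.} Let $i\le t$. While $R_i$ is closed it selects no forced event. If it is opened after phase $m$, it has already selected at least $M^{t-m}L/t^2$ events in this attempt. The blocks of the remaining phases contain at most $2LM^{t-m-1}=M^{t-m}L/t^3$ events. So at every moment, at most a fraction $1/t$ of its selections in the attempt are forced. Each level has finitely many attempts, so Lemma \ref{honest} applies.

\emph{Each attempt contains a heavily biased block.} Call a block \emph{full} if at least $(1-1/t)L$ of its events are forced. If phase $m$ has no full block, then more than $M^{t-m}L/t$ of its block events were selected by closed rules. One of these rules selected more than $M^{t-m}L/t^2$ of them, and is opened. There are $t+1$ phases and only $t$ rules, so some block is full.

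\emph{The record is almost surely not in $\C(\prec')$.} In each attempt, let $R'$ select the whole of the first block whose marker has setting $1$, if there is one, and nothing else. This is a total rule in the order $\prec'$. Say that the attempt \emph{succeeds} if this block is the first full block.

In the order $\prec$, whether a block is full is settled before its marker is drawn. Success is therefore guaranteed if each of the $r$ markers takes a setting that is prescribed before it is drawn. This has conditional probability at least $\kappa^r$. These bounds sum to at least $1$ on each level, so almost surely infinitely many attempts succeed. At the end of the selected block of a successful attempt, the fraction of $+$ outcomes among all selections of $R'$ is at least $(1-1/t)/(1+1/t)$. This tends to $1$, which completes the proof of (b). \qed

\subsection*{On the Conflict Between Partial Rules and Repeated Exchanges}

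We turn to Theorem \ref{main}(d), where the lag may be as small as $1$. The idea is that one event seen early can certify that a computation will halt. A rule that has seen the certificate can safely run the computation. A rule that has not seen it risks never halting.

\paragraph{The schedule.}
Call $e_n$ a \emph{leader} if $e_j\prec'e_n$ for all $j<n$. There are infinitely many leaders, since the $\prec'$-positions of $e_1,e_2,\dots$ are unbounded. There are also infinitely many non-leaders. Indeed, infinitely many pairs change order, the $\prec$-later member of each such pair is a non-leader, and each event belongs to finitely many such pairs.

Hence there are infinitely many $n$ for which $e_n$ is a leader and $e_{n+1}$ is not. For such $n$, the $\prec'$-past of $e_n$ contains $e_1,\dots,e_{n-1}$. It also contains $e_{n+1}$, which is $\prec'$-earlier than some $e_j$ with $j\le n$.

Compute such positions $n_1<n_2<\cdots$ with $n_t-n_{t-1}\ge tL_t+2$, where $n_0=0$. Stage $t$ consists of $t$ disjoint blocks of $L_t$ events lying strictly between positions $n_{t-1}+1$ and $n_t$, followed by the \emph{test} $c_t=e_{n_t}$ and the \emph{flag} $f_t=e_{n_t+1}$. Let $\sigma_t$ be the $\prec$-history of $c_t$. In the order $\prec'$, a rule deciding about $c_t$ knows both $\sigma_t$ and the label of $f_t$.

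\paragraph{The check.}
For a finite set $V$ of indices, the following partial computation is called the \emph{check} of $V$ at stage $t$. Take the $i\in V$ in increasing order. For each, run $R_i$ on $\sigma_t$, and on the history of $f_t$ obtained from each possible label at $c_t$.
\begin{itemize}
\item If one of these runs does not halt, we say that the check \emph{hangs at $i$}.
\item If all halt and one of them selects, the check returns \textsc{wait}.
\item If all halt and none selects, the check moves to the next index.
\end{itemize}
If $V$ is exhausted, the check returns \textsc{go}.

\paragraph{The record.}
The \emph{level} $d$ of stage $t$ is one more than the number of earlier stages whose check returned \textsc{go}. Thus $d\le t$. At the start of the stage, let $V_t$ be the set of $i\le d$ such that $R_i$ has halted on every history so far and has selected fewer than $d^2$ events. Write the $t$ bits of the indicator of $V_t\subseteq\{1,\dots,t\}$ on the blocks of the stage. Let $\widehat V_t$ be the set obtained by reading these blocks, and consider the check of $\widehat V_t$.
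\begin{itemize}
\item If it returns \textsc{wait}, draw $c_t$ and $f_t$ honestly.
\item If it returns \textsc{go}, force outcome $+$ at $c_t$ and setting $1$ at $f_t$.
\item If it hangs at $i$, force a possible label at $c_t$ for which $R_i$ fails to halt on the history of $c_t$ or on that of $f_t$. Force setting $0$ at $f_t$.
\end{itemize}
All other events are drawn honestly.

Almost surely there is a $t_0$ such that $\widehat V_t=V_t$ for all $t\ge t_0$. From then on, the check hangs at any given index at most once, because that index is excluded from every later $V_t$.

\paragraph{The rule for $\prec'$.}
Let $R'$ reject every event that is not a test. At $c_t$, it rejects immediately if $f_t$ has setting $0$. Otherwise it reads $\widehat V_t$, runs the check, and selects $c_t$ if the answer is \textsc{go}. Whenever the check hangs the flag has setting $0$, so $R'$ applies to the record. It selects exactly the tests of the \textsc{go} stages, and all of them have outcome $+$.

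\paragraph{There are almost surely infinitely many \textsc{go} stages.}
Otherwise the level is eventually a constant $d$. There are then finitely many hangs, so all late stages return \textsc{wait}. At such a stage, some $R_i$ with $i\in V_t$ either selects $c_t$, or selects $f_t$ when $c_t$ receives a certain possible label. The draw is honest, so one of these selections occurs with conditional probability at least $\kappa$. By L\'evy's lemma, some fixed $i\le d$ almost surely makes infinitely many selections at stages with $i\in V_t$. This is impossible, since $i$ leaves $V_t$ for good after $d^2$ selections.

\paragraph{The record is almost surely in $\W(\prec)$.}
Let $R_i$ apply to the record. The level tends to infinity, so all but finitely many stages have $t\ge t_0$ and level $d\ge i$. Suppose that $R_i$ selects a forced event at such a stage. There are two possibilities.

First, $i\in V_t$. The check cannot have returned \textsc{go} or hung at an index greater than $i$, since it would then have verified that $R_i$ selects neither $c_t$ nor $f_t$. It cannot have hung at $i$, since $R_i$ applies to the record. So it hung at an index less than $i$. This happens at fewer than $i$ stages after $t_0$.

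Second, $i\notin V_t$. Then $R_i$ has already made at least $d^2$ selections.

Apart from finitely many exceptions, a forced event among the first $N$ selections of $R_i$ therefore belongs to a stage of level at most $\sqrt N$. Among the stages of such levels, at most $\sqrt N$ return \textsc{go} and at most $t_0+\sqrt N$ hang. Each has two forced events. So $R_i$ has $O(\sqrt N)$ forced events among its first $N$ selections, and Lemma \ref{honest} applies. This proves (d), and completes the proof of Theorem \ref{main}. \qed

\subsection*{Receding Observers}

Unbounded lag arises as soon as the detectors move apart. In the EPRB experiment, place $A_n$ at $(t,x)=(n\tau,-un\tau)$ and $B_n$ at $(n\tau,un\tau)$, where $0<u<1$. A source at $x=0$ can supply these events with photon pairs emitted at times $(1-u)n\tau$.

The order in an inertial frame depends only on
\[
\rho=\frac{1+uv}{1-uv},
\]
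which ranges over an open interval $I$. Call this order $\prec_\rho$. With ties going to Alice, $A_n$ is preceded by $\lceil\rho n\rceil-1$ of Bob's events, and $B_n$ by $\lfloor n/\rho\rfloor$ of Alice's. The order is computable if $\rho$ is, and the lag between any two distinct values of $\rho$ is unbounded. Our definition of a collective also makes sense for noncomputable $\rho$, since a rule sees the events as they arrive.

\begin{theorem}\label{recede}
For receding observers the following hold.
\begin{enumerate}
\item[(a)] For each computable $\rho\in I$, some record is in $\W(\prec_\rho)$ but is not in $\C(\prec_{\rho'})$ for any $\rho'\ne\rho$.
\item[(b)] For every record $\omega$, the set of $\rho\in I$ with $\omega\in\C(\prec_\rho)$ is meagre. In particular, no record is a collective in every inertial frame.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) For odd $t$, let $c_t=A_{n_t}$ and let $D_t$ be the first $L_t$ of Bob's events after $c_t$ in $\prec_\rho$. For even $t$, exchange Alice and Bob. Choose $n_t\ge tL_t$ computably, so that each stage follows the previous one in $\prec_\rho$. Generate the record as in Case 1. Almost surely it is in $\W(\prec_\rho)$, only finitely many blocks are misread, and infinitely many markers of each parity have outcome $+$. Fix such a record.

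If $\rho'>\rho$, then for all large $t$
\[
\lceil\rho'n_t\rceil-\lceil\rho n_t\rceil\ge(\rho'-\rho)tL_t-1\ge L_t .
\]
So for large odd $t$ the block $D_t$ precedes $c_t$ in $\prec_{\rho'}$. Consider the total rule that selects $c_t$, for odd $t$, when all of $D_t$ has occurred and reads $1$. It selects infinitely many events, all but finitely many with outcome $+$. If $\rho'<\rho$, use the even stages and $1/\rho'>1/\rho$ in the same way.

(b) Consider the events $A_{4^j}$. If only finitely many of them have outcome $+$, the rule that selects them all refutes $\omega$ in every frame. Otherwise, let $R$ select $A_{4^j}$ exactly when an odd number of Bob's events have occurred.

That number equals $m$ throughout the interval $(m4^{-j},(m+1)4^{-j})$ of values of $\rho$. Each such interval contains intervals of the next generation with either parity. Hence for any open interval in $I$ there is a $j_0$ such that, for any $J>j_0$, we can prescribe the decisions of $R$ for $j_0<j\le J$ on an open subinterval. Prescribe selection exactly when the outcome is $+$, and take $J$ large.

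Let $U_k$ be the set of $\rho$ for which, at some moment, $R$ has selected at least $k$ events and more than a fraction $1-1/k$ of them have outcome $+$. We have shown that $U_k$ contains a dense open subset of $I$. For $\rho\in\bigcap_kU_k$ the record fails $R$. The complement of this intersection is meagre, and by Baire's theorem it is not all of $I$.
\end{proof}

\subsection*{Discussion}

None of this changes a quantum prediction. For any countable collection of frames, almost every record is a collective in all of them, by Lemma \ref{honest}. The records of Theorem \ref{main} thus form a null set, and the frames that refute a given record in Theorem \ref{recede}(b) depend on that record.

The results concern the use of collectives to \emph{define} probability. Such a definition has to say, of an individual record, whether it realises the quantum probabilities. It cannot discard a record as improbable without using the notion being defined. By Theorem \ref{recede}(a), that verdict can single out one time order from all the inertial ones.

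A frequentist may fix an order by convention, for example by listing $A_1,B_1,A_2,B_2,\dots$ in every frame. Theorem \ref{main} states the cost. Von Mises introduced place selections to express the impossibility of a gambling system. Outside the cases (a) and (c), the convention admits records on which a system succeeds when the events are presented in the other order.

Other definitions of a random record avoid this problem. For fair coins, Martin-L\"of randomness is preserved by every computable permutation, and so is randomness against total computable betting strategies$^{(\ref{Buhrman},\ref{BHKM})}$. Invariance under changes of time order is therefore a precise reason to prefer those definitions to place selection.

\subsection*{On the Relations to Other Work}

The dependence of limiting frequencies on the order of trials is a familiar objection to frequentism; see H\'ajek\cit{Hajek}. Place selections are meant to exclude the simple rearrangements used in such objections, and Theorem \ref{main} measures how far they do so. Khrennikov\cit{Khrennikov} has applied collectives to Bell experiments, and Tadaki\cit{Tadaki} has applied Martin-L\"of randomness to them. Belot\cit{Belot} showed that calibration fails on a comeagre set of records. In Theorem \ref{recede}(b) the record is arbitrary and the comeagre set consists of frames.

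The closest mathematical result is Loveland's\cit{Loveland}: there exist a Mises--Wald--Church stochastic sequence and a computable permutation that destroys its stochasticity. Bienvenu, H\"olzl, Kr\"aling and Merkle\cit{BHKM} proved that randomness against partial betting strategies is likewise not closed under computable permutations. Ko and Miller\cit{KoMiller} compare stochasticity under adaptive selection with stochasticity under reordering. Nies and Stephan\cit{NiesStephan} study which polynomial time permutations preserve polynomial time randomness. We know of no earlier characterisation of the permutations that preserve stochasticity. For fair coins, Theorem \ref{main} gives one.

\begin{corollary}
A computable permutation $\pi$ of the positive integers preserves Church stochasticity if and only if $|\pi(n)-n|$ is bounded. It preserves Mises--Wald--Church stochasticity if and only if $\pi(n)=n$ for all but finitely many $n$.
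\end{corollary}

Indeed, the displacement of an event is at most its lag, and displacements bounded by $k$ give lags bounded by $4k$. Also, a permutation has finitely many inversions exactly when it moves finitely many points. In particular, Loveland's phenomenon already occurs when adjacent bits are swapped in pairs.

Besides the vanishing biases credited above, we have borrowed two general devices. Admitting rules gradually and keeping account of their selections goes back to Ville\cit{Ville}. Supplying finite advice about which programs halt is standard in algorithmic randomness, and is used in Ref.~\ref{BHKM}. Our constructions adapt these devices to an arbitrary prescribed reordering, using markers in Case 2 and flags in part (d).

\subsection*{Conclusion}

Agreement on probabilities does not by itself make the frequency interpretation independent of the frame. For experiments satisfying (H1)--(H3), we have found the following.

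\begin{enumerate}
\item With total rules, two computable time orders define the same ensembles exactly when the lag between them is bounded. This establishes Marlow's consistency claim, at the level of the ensembles themselves, for an EPRB experiment with detectors at rest.
\item With partial rules, they define the same ensembles exactly when only finitely many pairs of events change order. Exchanging Alice and Bob within each trial already breaks the agreement.
\item For receding observers, a record can be an ensemble in one inertial time order and in no other, and no record is an ensemble in all of them.
\end{enumerate}

\subsection*{References}

\begin{enumerate}
\item\label{Peres} A. Peres, ``Classical interventions in quantum systems. II. Relativistic invariance'' \emph{Phys. Rev. A} \textbf{61} (2000) 022117
\item\label{Myrvold} W. C. Myrvold, ``On peaceful coexistence: is the collapse postulate incompatible with relativity?'' \emph{Stud. Hist. Phil. Mod. Phys.} \textbf{33} (2002) 435--466
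\item\label{Marlow} T. Marlow, ``On the Probabilistic Compatibility of Special Relativity and Quantum Mechanics'' arXiv preprint (January 2005)
\item\label{Mises} R. von Mises, \emph{Probability, Statistics and Truth} (Dover, 1981)
\item\label{Church} A. Church, ``On the concept of a random sequence'' \emph{Bull. Amer. Math. Soc.} \textbf{46} (1940) 130--135
\item\label{DH} R. G. Downey and D. R. Hirschfeldt, \emph{Algorithmic Randomness and Complexity} (Springer, 2010)
\item\label{Dawid} A. P. Dawid, ``Calibration-based empirical probability'' \emph{Ann. Statist.} \textbf{13} (1985) 1251--1274
\item\label{Lambalgen} M. van Lambalgen, \emph{Random Sequences} (PhD thesis, University of Amsterdam, 1987)
\item\label{Shen} A. Shen, ``On relations between different algorithmic definitions of randomness'' \emph{Soviet Math. Dokl.} \textbf{38} (1989) 316--319
\item\label{Hoeffding} W. Hoeffding, ``Probability inequalities for sums of bounded random variables'' \emph{J. Amer. Statist. Assoc.} \textbf{58} (1963) 13--30
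\item\label{Williams} D. Williams, \emph{Probability with Martingales} (Cambridge University Press, 1991), chapter 12
\item\label{Buhrman} H. Buhrman, D. van Melkebeek, K. W. Regan, D. Sivakumar and M. Strauss, ``A generalization of resource-bounded measure, with application to the BPP vs.\ EXP problem'' \emph{SIAM J. Comput.} \textbf{30} (2000) 576--601
\item\label{BHKM} L. Bienvenu, R. H\"olzl, T. Kr\"aling and W. Merkle, ``Separations of non-monotonic randomness notions'' (2009) arXiv:0907.2324
\item\label{Hajek} A. H\'ajek, ``Fifteen arguments against hypothetical frequentism'' \emph{Erkenntnis} \textbf{70} (2009) 211--235
\item\label{Khrennikov} A. Khrennikov, ``Frequency Analysis of the EPR-Bell Argumentation'' \emph{Found. Phys.} \textbf{32} (2002) 1159--1174
\item\label{Tadaki} K. Tadaki, ``A refinement of the argument of local realism versus quantum mechanics by algorithmic randomness'' (2023) arXiv:2312.13246
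\item\label{Belot} G. Belot, ``Failure of Calibration is Typical'' (2013) arXiv:1306.4943
\item\label{Loveland} D. Loveland, ``A new interpretation of the von Mises' concept of random sequence'' \emph{Z. Math. Logik Grundlagen Math.} \textbf{12} (1966) 279--294
\item\label{KoMiller} L. Ko and J. Miller, ``Comparing disorder and adaptability in stochasticity'' (2023) arXiv:2306.02225
\item\label{NiesStephan} A. Nies and F. Stephan, ``Closure of resource-bounded randomness notions under polynomial time permutations'' (2017) arXiv:1709.08792
\item\label{Ville} J. Ville, \emph{\'Etude critique de la notion de collectif} (Gauthier-Villars, 1939)
\end{enumerate}

\end{document}
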